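\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setenumerate[1]{label=(\arabic*),font=\upshape}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{assA}{Assumption (A)}
\newtheorem*{assB}{Assumption (B)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pS}{\mathcal{S}}
\newcommand{\pT}{\mathcal{T}}
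\newcommand{\mH}{\mathcal{H}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\bF}{\mathtt{F}}
\newcommand{\K}{\textnormal{K}}
\newcommand{\KK}{\textnormal{KK}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\relind}{rel-ind}

\title{Dirac--Schr\"odinger operators, hypersurfaces,\\ and the scope of the Callias Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

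\begin{abstract}
\noindent
The Callias Theorem reduces the $\K$-theory class of a Dirac--Schr\"odinger operator to a pairing on a compact hypersurface. For potentials on a Hilbert module over a $C^*$-algebra $A$, it is known under two additional hypotheses: the elliptic operator has product form near the hypersurface, and the potential varies by relatively compact operators. We show that the first hypothesis is never needed. We replace the second, in all signatures, by a condition which is necessary and sufficient for the class of the potential to come from a given embedded hypersurface. For ungraded potentials on a Hilbert space we remove both: the index is computed on an immersed hypersurface, the Fermi surface, by the line bundle of zero modes. Finally, we prove that an unconditional Callias Theorem holds for potentials of parity $p$ if and only if $\K_p(A)$ is divisible and $\K_{p+1}(A)$ is torsion-free.
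\end{abstract}

\section{Introduction}

A Dirac--Schr\"odinger operator $(\lambda\pS)\times\D$ couples a self-adjoint elliptic first-order operator $\D$ on a manifold $M$ to a \emph{potential} $\pS$, with a large coupling constant $\lambda$. Here the potential is a family of self-adjoint operators on a Hilbert module over a $C^*$-algebra $A$, invertible outside a compact set. Each of $\pS$ and $\D$ has a parity, which is $0$ in the graded case and $1$ in the ungraded case. The pair $(p,q)$ of these parities is the \emph{signature}. The operator has a class in $\K_{p+q}(A)$, which for $(p,q)=(1,1)$ is the index of $\D-i\lambda\pS$.

For potentials of finite rank, the index can be computed on a compact hypersurface \cite{Cal78,Ang93,Bun95}. For potentials of infinite rank, the index is still a pairing of $\K$-theory with $\K$-homology \cite{KL13,SS23}, but the reduction to a hypersurface is more delicate. The most general result known to us is due to van den Dungen \cite[Theorem 3.3]{Dun24}, extending \cite{Dun23}. (The one-dimensional theory has since been developed over real $C^*$-algebras in \cite{BCDR26}.) Let $\pS$ be invertible outside the interior of a compact domain $K$ with boundary $N$, and suppose that
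\begin{itemize}
\item[(C1)] $\D$ has product form on a collar of $N$;
\item[(C2)] the operators $\pS(x)$, $x\in K$, are relatively compact perturbations of one invertible operator $\pT$.
\end{itemize}
Then, with $P_+$ denoting positive spectral projections,
\begin{equation}\label{eq:old}
[(\lambda\pS)\times\D]=\relind_{p+1}\big(P_+(\pS|_N),P_+(\pT)\big)\otimes_{C(N)}[\D_N].
\end{equation}
Hypothesis (C2) is restrictive. It excludes, for instance, families of elliptic operators whose principal symbols vary over $K$.

Our aim is to decide what remains true without (C1) and (C2). We prove the following three results.
\begin{description}
\item[Embedded hypersurfaces (Theorem \ref{thm:embedded}):]
Let $A$ and $(p,q)$ be arbitrary, and let $N\subset M$ be any closed co-oriented hypersurface. It need not bound, $\pS$ need not be invertible on it, and no product form is assumed. The class of $\pS$ comes from $N$ if and only if $\pS$ has a spectral section $P$ on the manifold obtained by cutting $M$ along $N$. In that case
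\[
[(\lambda\pS)\times\D]=\relind_{p+1}\big(P|_{N_+},P|_{N_-}\big)\otimes_{C(N)}[\D_N],
\]
where $N_\pm$ are the two sides of the cut. This contains \eqref{eq:old}.

\item[The Fermi surface (Theorem \ref{thm:Fermi}):]
Let $A=\C$ and $(p,q)=(1,1)$. After an arbitrarily small perturbation of $\pS$, the space
\[
Z=\{(x,\ell): x\in M,\ \ell\text{ a line in }\Ker\pS(x)\}
\]
is a closed manifold, and its projection to $M$ deforms to an immersion of codimension one. If $L\to Z$ is the line bundle with fibres $\ell$, then
\[
\Index(\D-i\lambda\pS)=\Index\big((\D_Z)_+\otimes L\big).
\]
Neither (C1) nor any substitute for (C2) is required. Self-intersections can be avoided if $\dim M\le3$, but not always if $\dim M=5$.

\item[Immersed hypersurfaces (Theorem \ref{thm:immersed}):]
Consider potentials of parity $p$ over $A$ which are invertible somewhere. A nonzero multiple of $[(\lambda\pS)\times\D]$ can always be computed on an immersed hypersurface, from data independent of $\D$. The class itself can always be so computed if and only if $\K_p(A)$ is divisible and $\K_{p+1}(A)$ is torsion-free. Thus the unconditional Callias Theorem is true for $p=1$ and any AF-algebra, and it is false for $p=0$ and $A=\C$.
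\end{description}
We do not weaken the analytic assumptions (A) and (B) of \cite{Dun24}, under which the operators are defined, and $\lambda$ remains large. Also, without (C2) the data on the hypersurface must remember more than the restriction of $\pS$, as a loop with nonzero spectral flow already shows.

Several of our tools are borrowed. Spectral sections and their existence criterion go back to Melrose and Piazza \cite{MP97}; see \cite{DZ98,LP03} for their use in higher spectral flow. The symbol of $\D_Z$ is built from the Calder\'on space, as in \cite{BDT89,BLZ09}. On the real line, the Fermi surface formula is the crossing formula of Robbin and Salamon \cite{RS95}. In higher dimensions, the closest results we know are Cibotaru's cycles for the odd Chern classes \cite{Cib09} and Horie's count of isolated singular points \cite{Hor25}, both of which are cohomological. Resolving a degeneracy locus by kernel lines is a classical device. In homotopy theory it underlies the stable splitting of the unitary group of Miller and Crabb \cite{Mil85,Cra87}, which gives an odd counterpart of Segal's theorem \cite{Seg73}. We therefore claim no novelty for the purely topological Lemma \ref{lem:three}(1). Steenrod operations appear as obstructions to immersed representatives in \cite{GS13}.

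Section \ref{sec:DS} recalls the setting and constructs $\D_Z$. Sections \ref{sec:embedded}, \ref{sec:Fermi} and \ref{sec:immersed} treat the three results in turn. Appendix \ref{sec:real} constructs potentials with a prescribed class.

\subsection*{Notation}

$A$ is a trivially graded $\sigma$-unital $C^*$-algebra, and all Hilbert modules are countably generated. We write $\mH_A$ for the standard module, and $\mL$ and $\mK$ for the adjointable and the compact operators. A \emph{symmetry} is a self-adjoint unitary. For a space $X$, we write $X^+$ for its one-point compactification, $X_+$ for $X$ with a disjoint base point, and $\K^i_c(X)=\K_i(C_0(X))$. Reduced suspension is denoted by $\Sigma$.

\section{Dirac--Schr\"odinger operators and hypersurfaces}
\label{sec:DS}

We work in the setting of \cite[\S2]{Dun24}. Let $M$ be a connected Riemannian manifold without boundary, of dimension $n\geq1$.

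\begin{assA}
A \emph{potential of parity $p$} is a family $\{\pS(x)\}_{x\in M}$ of regular self-adjoint operators on a Hilbert $A$-module $E$ with the following properties. The operators have a common domain $W$ whose inclusion in $E$ is compact, the map $\pS\colon M\to\mL(W,E)$ is norm-continuous, and $\pS$ is uniformly invertible outside a compact set. If $p=0$, then $E$ is graded and each $\pS(x)$ is odd.
\end{assA}

\begin{assB}
$\D$ is an essentially self-adjoint elliptic first-order differential operator on a hermitian bundle $\bF\to M$, with $\bF$ graded and $\D$ odd if $q=0$. The potential is weakly differentiable, its weak derivative at each point is bounded on $W$, and $[\D,\pS]_\pm(\pS\pm i)^{-1}$ is well-defined and bounded in the sense of \cite[\S2.2]{Dun24}. We then call $\D$ \emph{admissible} for $\pS$.
\end{assB}

If $\pS\colon M\to\mL(W,E)$ is smooth and constant outside a compact set, the conditions on $\pS$ in (B) hold for every $\D$. In the signatures $(1,1)$, $(0,0)$, $(1,0)$, $(0,1)$, the operator $\pS\times\D$ is respectively
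\[
\begin{pmatrix}0&\D+i\pS\\ \D-i\pS&0\end{pmatrix},\qquad
\pS\hat\otimes1+1\hat\otimes\D,\qquad \D+\Gamma_\D\pS,\qquad \Gamma_\pS\D+\pS,
\]
where $\Gamma_\D$ and $\Gamma_\pS$ are the gradings. These formulas also fix our conventions for Kasparov products.

\begin{thm}[{\cite[Theorems 2.5 and 2.11]{Dun24}}]\label{thm:pairing}
Let $\D$ be admissible for $\pS$. For all sufficiently large $\lambda$, the operator $(\lambda\pS)\times\D$ is regular, self-adjoint and Fredholm, and
\[
[(\lambda\pS)\times\D]=[\pS]\otimes_{C_0(M)}[\D]\in\K_{p+q}(A),
\]
where $[\pS]\in\K_p(C_0(M,A))$ and $[\D]\in\KK^q(C_0(M),\C)$.
\end{thm}

From now on $\lambda$ is always taken sufficiently large. For a $\sigma$-unital $C^*$-algebra $B$, let
\[
\beta=(\,\cdot\,)\otimes_{C_0(\R)}[-i\partial_r]\colon\K_p(C_0(\R,B))\xrightarrow{\simeq}\K_{p+1}(B)
\]
be the Bott isomorphism. Let $P,Q$ be projections on a Hilbert $B$-module with compact difference, with $2P-1$ and $2Q-1$ odd if $p=0$. Let $R(r)$ equal $2Q-1$ for $r\le0$, equal $2P-1$ for $r\geq1$, and be affine in between. By \cite[Propositions A.11 and A.13]{Dun24},
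\begin{equation}\label{eq:relind}
\beta[R]=\relind_{p+1}(P,Q).
\end{equation}
For $p=1$ this is the index of $Q\colon\Ran P\to\Ran Q$. For $p=0$ it is the class of $U_PU_Q^*$, where $U_P$ is the lower left entry of $2P-1$. The sign in the identification $\KK^1(\C,B)\simeq\K_1(B)$ is the one for which \eqref{eq:relind} holds.

\subsection{The Gysin map}

A \emph{hypersurface} is a closed $(n-1)$-manifold $Z$, possibly disconnected, together with an immersion $j\colon Z\to M$ and an orientation of the normal bundle. We extend $j$ to a local diffeomorphism $\phi\colon\R\times Z\to M$ for which $\partial_r$ is a positive normal.

Any local diffeomorphism $\phi\colon X\to M$ has a class $\phi_!\in\KK(C_0(X),C_0(M))$. It is given by the zero operator on the completion of $C_c(X)$ for the inner product $\la a|b\ra(x)=\sum_{\phi(y)=x}\overline{a(y)}b(y)$. For an open embedding it induces extension by zero. The \emph{Gysin map} of a hypersurface is
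\[
j_!:=\phi_!\circ\beta^{-1}\colon\K_{p+1}(C(Z,A))\to\K_p(C_0(M,A)).
\]
We use the standard facts that Gysin maps of $\K$-oriented maps are functorial and homotopy invariant \cite{CS84}, and that $j_!$ is induced by the stable Pontryagin--Thom map $\theta_j\colon M^+\to\Sigma Z_+$.

\subsection{The operator on a hypersurface}

Along $\{0\}\times Z$, write the principal symbol of $\phi^*\D$ as $\sigma(\tau,\zeta)=\tau J+b(\zeta)$, where $\zeta\in T^*Z$ and $\tau$ is the symbol of $-i\partial_r$. We replace $\sigma$ by the homotopic symbol $|J|^{-1/2}\sigma|J|^{-1/2}$, so that $J$ becomes a symmetry.
\begin{description}
\item[$\boldsymbol{q=0}$:] Put $\bF_Z=j^*\bF_+$, and identify it with $j^*\bF_-$ through $iJ$. Then $\sigma_+(\tau,\zeta)=-i\tau+a(\zeta)$ for an endomorphism $a(\zeta)$ of $\bF_Z$.
\item[$\boldsymbol{q=1}$:] Put $\bF_Z=j^*\bF$, graded by $J$, and $a(\zeta)=-iJb(\zeta)$. Then $\sigma(\tau,\zeta)=iJ(-i\tau+a(\zeta))$.
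\end{description}
In both cases, ellipticity says that $a(\zeta)$ has no eigenvalue in $i\R$ for $\zeta\neq0$. Let $\mE(\zeta)$ be the sum of the generalised eigenspaces with positive real part, and let $\Pi(\zeta)$ be the orthogonal projection onto it. Set
\[
a_1(\zeta)=|\zeta|\big(2\Pi(\zeta)-1\big),\qquad
d(\zeta)=\begin{cases}a_1(\zeta),&q=0,\\ iJa_1(\zeta),&q=1.\end{cases}
\]
If $q=1$, then $Ja$ is skew-adjoint, so $\la u|Ju\ra$ is constant along the solutions of $u'=au$. This nondegenerate form therefore vanishes on $\mE$ and on the complementary spectral subspace. Both have half the dimension, and $J\mE=\mE^\perp$. Hence $J$ anticommutes with $a_1$, and $d$ is self-adjoint and odd.

\begin{defn}
$\D_Z$ is any self-adjoint first-order pseudodifferential operator on $\bF_Z$, odd if $q=1$, with principal symbol $d$. (If $n=1$ we take $\D_Z=0$.) It is elliptic and has a class $[\D_Z]\in\KK^{q+1}(C(Z),\C)$.
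\end{defn}

\begin{prop}\label{prop:adjoint}
For every hypersurface and every $\xi\in\K_{p+1}(C(Z,A))$,
\[
j_!(\xi)\otimes_{C_0(M)}[\D]=\xi\otimes_{C(Z)}[\D_Z].
\]
If $\D$ has product form near $Z$, or is of Dirac type, then $[\D_Z]$ is the class of the usual operator on $Z$.
\end{prop}
\begin{proof}
Recall that the $\K$-homology class of an elliptic operator depends only on the homotopy class of its principal symbol, among continuous elliptic symbols, and that products of symbols correspond to external products of classes \cite{AS68,Kas16}.

First, $\phi_!\otimes[\D]=[\phi^*\D]$. Indeed, the tensor product of the two modules is $L^2(\R\times Z,\phi^*\bF)$. Represent $[\D]$ and $[\phi^*\D]$ by pseudodifferential operators of order zero. If $\phi$ is injective near the support of $\rho\in C_c^\infty(\R\times Z)$, then $\psi\mapsto\rho\,\phi^*\psi$ intertwines these operators modulo compacts, because their symbols agree. This is the connection condition, and the positivity condition is empty.

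Next we deform the symbol of $\phi^*\D$. Rescaling $r$ makes it independent of $r$, and we normalise $J$ as above. Put $a_s=(1-s)a+sa_1$ for $s\in[0,1]$. This endomorphism preserves $\mE$. It acts as $(1-s)a+s|\zeta|$ on $\mE$ and as $(1-s)a-s|\zeta|$ on the quotient by $\mE$, so it has no eigenvalue in $i\R$. For $q=1$, moreover, $iJa_s$ is self-adjoint. Replacing $a$ by $a_s$ is thus a homotopy of elliptic symbols, ending at the symbol of $(-i\partial_r)\times\D_Z$. Hence $[\phi^*\D]=[-i\partial_r]\otimes[\D_Z]$, and
\[
j_!(\xi)\otimes[\D]=\beta^{-1}(\xi)\otimes\big([-i\partial_r]\otimes[\D_Z]\big)=\xi\otimes[\D_Z].
\]
In the two special cases $a$ is self-adjoint (for Dirac type, take $\partial_r$ to be the unit normal). Then $a_s$, respectively $iJa_s$, joins the usual symbol to $d$.
\end{proof}

\begin{defn}
A hypersurface $Z$ and a class $\xi\in\K_{p+1}(C(Z,A))$ \emph{compute} the potential $\pS$ if
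\[
[(\lambda\pS)\times\D]=\xi\otimes_{C(Z)}[\D_Z]\qquad\text{for every admissible }\D .
\]
\end{defn}

By Theorem \ref{thm:pairing} and Proposition \ref{prop:adjoint}, this holds whenever $[\pS]=j_!(\xi)$.

\section{Embedded hypersurfaces}
\label{sec:embedded}

Let $j\colon N\to M$ be an embedded hypersurface. Cutting along $N$ gives a manifold $\hat M$ with boundary $N_-\sqcup N_+$, where $N_+$ lies on the positive side. Let $\kappa\colon\hat M\to M$ be the gluing map. Choose $c>0$ such that $|\pS(x)|\geq c$ outside a compact set, and an odd continuous function $\chi$ equal to $1$ on $[c,\infty)$. Then $F=\chi(\pS)$ represents $[\pS]$, and modulo compact operators on $C_0(M,E)$ it does not depend on these choices.

\begin{defn}
A \emph{spectral section} for $\pS$ on $\hat M$ is a projection $P$ on $C_0(\hat M,E\oplus E_0)$ such that
\[
2P-1-(\kappa^*F\oplus R_0)\quad\text{is compact}.
\]
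Here $R_0$ is a symmetry on an auxiliary Hilbert $A$-module $E_0$, which may be zero. If $p=0$, we require $E_0$ to be graded, and $R_0$ and $2P-1$ to be odd.
\end{defn}

The restrictions $P|_{N_\pm}$ are projections on $C(N,E\oplus E_0)$ with compact difference.

\begin{thm}[Callias Theorem for embedded hypersurfaces]\label{thm:embedded}
For every potential $\pS$ the following are equivalent:
\begin{enumerate}
\item $\kappa^*[\pS]=0$ in $\K_p(C_0(\hat M,A))$;
\item $\pS$ has a spectral section on $\hat M$;
\item $[\pS]$ lies in the range of $j_!$.
\end{enumerate}
For every spectral section $P$ we have $[\pS]=j_!\relind_{p+1}(P|_{N_+},P|_{N_-})$. Consequently, for every admissible $\D$,
\[
[(\lambda\pS)\times\D]=\relind_{p+1}\big(P|_{N_+},P|_{N_-}\big)\otimes_{C(N)}[\D_N]\in\K_{p+q}(A).
\]
\end{thm}

\subsection{Proof of the theorem}

(1)$\Rightarrow$(2). Let $B=C_0(\hat M,A)$, let $R_0$ be the flip on $E_0=\mH_A\oplus\mH_A$, and put $F'=\kappa^*F\oplus R_0$. By Kasparov stabilisation, $C_0(\hat M,E\oplus E_0)$ is isomorphic to $\mH_B$, and for $p=0$ so are both its graded halves. Put $\mQ=\mL(\mH_B)/\mK(\mH_B)$. Since $\K_*(\mL(\mH_B))=0$, the boundary map $\K_{p+1}(\mQ)\to\K_p(B)$ is an isomorphism \cite[\S12.2]{Bla98}. Up to sign, the preimage of $\kappa^*[\pS]$ is the class of the projection $e=\frac12(F'+1)\in\mQ$ if $p=1$, and of the unitary $F'_+\in\mQ$ if $p=0$. So this class vanishes.

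If $p=1$, it follows that $e\oplus1_m\oplus0_{m'}$ is conjugate to $0\oplus1_m\oplus0_{m'}$ by a unitary in the identity component, for suitable $m,m'$. Such a unitary lifts to a unitary, so $e\oplus1_m\oplus0_{m'}$ lifts to a projection $P$. If $p=0$, then some $F'_+\oplus1_m$ lies in the identity component. It lifts to a unitary, which we take as the lower left entry of an odd symmetry $2P-1$. In both cases the added summands are constant and can be absorbed in $(E_0,R_0)$.

(2)$\Rightarrow$(3) and the formula. Form $M'=\hat M\cup([0,1]\times N)$ by gluing $\{0\}\times N$ to $N_-$ and $\{1\}\times N$ to $N_+$. Let $\kappa'\colon M'\to M$ collapse the cylinder. This map is properly homotopic to a homeomorphism $h$ which takes $(0,1)\times N$ onto a collar of $N$, preserving the normal direction.

Define $R$ on $M'$ to be $2P-1$ on $\hat M$ and affine along the cylinder. Then $R$ is a compact perturbation of $\kappa'^*F\oplus R_0$, so $h^*[\pS]=[R]$. Outside the open cylinder $R$ is a symmetry. Therefore $[R]$ is the extension by zero of its restriction to the open cylinder, and by \eqref{eq:relind} this restriction is $\beta^{-1}\relind_{p+1}(P|_{N_+},P|_{N_-})$. Transporting by $h$ gives the formula for $[\pS]$.

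(3)$\Rightarrow$(1). A class $j_!(\xi)$ restricts to zero on the complement of an open collar of $N$, and $\kappa$ is properly homotopic to a map into this complement. \qed

\subsection{The boundary of a compact domain}

\begin{coro}\label{coro:domain}
Let $K\subset M$ be a compact domain with smooth boundary $N$, co-oriented outwards, and let $\pS$ be invertible outside the interior of $K$. Then $\pS|_K$ has a spectral section $P$ if and only if $[\pS|_K]=0$ in $\K_p(C(K,A))$. In that case, for every admissible $\D$,
\[
[(\lambda\pS)\times\D]=\relind_{p+1}\big(P_+(\pS|_N\oplus R_0),P|_N\big)\otimes_{C(N)}[\D_N].
\]
\end{coro}
\begin{proof}
Here $\hat M$ is the disjoint union of $K$ and $\overline{M\setminus K}$. On the second piece $\pS$ is uniformly invertible, so $P_+(\pS\oplus R_0)$ is a spectral section there.
\end{proof}

Under (C2), the operator $\chi(\pS|_K)-\chi(\pT)$ is compact \cite[Appendix A]{Dun23}. So the constant projection $P_+(\pT)$ is a spectral section on $K$, and we obtain \eqref{eq:old} without (C1). The vanishing of $[\pS|_K]$ is much weaker than (C2). For instance, it holds for \emph{every} potential when $K$ is contractible, and hence for large balls in $M=\R^n$.

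\begin{remark}
The obstruction is visible in indices. Let $A=\C$, and let $M=K\cup_N([0,\infty)\times N)$ be spin$^c$ of dimension $n\equiv p$, with a cylindrical end on which the smooth potential $\pS$ is independent of $r$. If $[\pS|_K]$ is not torsion, then no class on $N$ computes $\pS$.

Indeed, some $\K$-homology class of $K$ pairs nontrivially with $[\pS|_K]$. By Poincar\'e duality, its image in $\KK^p(C_0(M),\C)$ is a difference $[\D^1]-[\D^2]$ of twisted Dirac operators. This difference restricts to zero on the open end, so $[\D^1_N]=[\D^2_N]$. Yet $[\pS]\otimes[\D^1]\neq[\pS]\otimes[\D^2]$.
\end{remark}

\section{The Fermi surface}
\label{sec:Fermi}

In this section $A=\C$ and $p=1$, so that $E=\mH$ is a Hilbert space. The set $M_0=\{x:\Ker\pS(x)\neq0\}$ is compact. Since surjectivity is an open condition, there is a finite-dimensional subspace $0\neq V\subset\mH$ with
\begin{equation}\label{eq:V}
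V+\Ran\pS(x)=\mH\qquad\text{for all }x\in M.
\end{equation}
Equivalently, no nonzero vector of any $\Ker\pS(x)$ is orthogonal to $V$.

\begin{defn}
The potential $\pS$ is \emph{transversal} if it is smooth near $M_0$ and if, for every $x\in M_0$ and every unit vector $w\in\Ker\pS(x)$, the map
\[
T_xM\to\{w'\in\Ker\pS(x):\la w|w'\ra\in\R\},\qquad v\mapsto P_{\Ker\pS(x)}\,d\pS(v)w,
\]
is surjective. Its \emph{Fermi surface} is
\[
Z=\{(x,\ell)\in M\times\PP(W):\pS(x)\ell=0\}.
\]
We write $f\colon Z\to M$ for the projection and $L$ for the tautological line bundle.
\end{defn}

\begin{lem}\label{lem:generic}
Every potential becomes transversal after a compactly supported perturbation which is arbitrarily small in $\mL(W,\mH)$. Sufficiently small perturbations of this kind do not change $[\pS]$.
\end{lem}
\begin{proof}
By the Kato--Rellich theorem, the straight line to a small symmetric perturbation consists of potentials. This proves the second statement. Using a partition of unity, we may thus assume that $\pS$ is smooth near $M_0$.

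Choose $V$ as in \eqref{eq:V}, and a real cut-off function $\rho$, supported where $\pS$ is smooth and equal to $1$ on a neighbourhood $O$ of $M_0$. For $h\in\Herm(V)$, extended by zero, put $\pS_h=\pS+\rho h$. Then \eqref{eq:V} holds for $\pS_h$, and for small $h$ the family $\pS_h$ is invertible outside $O$. The orthogonal projection $\Ker\pS_h(x)\to V$ is injective, so compression $\Herm(V)\to\Herm(\Ker\pS_h(x))$ is surjective. Hence the family $(x,h)\mapsto\pS_h(x)$ satisfies the surjectivity condition of the definition. By the first paragraph of the next proof, the triples $(x,h,\ell)$ with $\pS_h(x)\ell=0$ form a finite-dimensional manifold. The potential $\pS_h$ is transversal whenever $h$ is a regular value of the projection of this manifold to $\Herm(V)$, and Sard's theorem applies.
\end{proof}

Let $\pS$ be transversal. For $(x,\ell)\in Z$ and a unit vector $w\in\ell$, define the covector
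\[
\nu(v)=\la w|d\pS(v)w\ra,\qquad v\in T_xM.
\]
It is nonzero by transversality. Decompose $\Hom(\ell,\mH)=\C\oplus\Hom(\ell,\ell^\perp)$, and for $s\in[0,1]$ define
\begin{equation}\label{eq:Theta}
\begin{aligned}
\Theta_s\colon T_xM\oplus\Hom(\ell,W\cap\ell^\perp)&\to\R\oplus\Hom(\ell,\ell^\perp),\\
(v,\eta)&\mapsto d\pS(v)|_\ell+(\pS(x)+is)\eta .
\end{aligned}
\end{equation}

\begin{lem}\label{lem:Z}
$Z$ is a closed manifold of dimension $n-1$. The spaces $\Ker\Theta_s$ form a vector bundle over $Z\times[0,1]$, with $\Ker\Theta_0=TZ$, and $(v,\eta)\mapsto v$ maps $\Ker\Theta_1$ isomorphically onto $\Ker\nu$.
\end{lem}
\begin{proof}
$Z$ is the zero set of the section $(x,\ell)\mapsto\pS(x)|_\ell$ of the bundle with fibres $\R\oplus\Hom(\ell,\ell^\perp)$. The linearisation of this section is $\Theta_0$, which is Fredholm of index $n-1$. The $\eta$-term of $\Theta_0$ has range $\Hom(\ell,(\Ker\pS(x))^\perp)$, so transversality says exactly that $\Theta_0$ is surjective. Thus $Z$ is a manifold with tangent bundle $\Ker\Theta_0$.

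If $x_i\to x$ and $w_i\in\Ker\pS(x_i)$ are unit vectors, then $(w_i)$ is bounded in $W$ and $\pS(x)w_i\to0$. A subsequence converges in $\mH$, and hence in $W$. So $Z$ is compact.

For $s>0$, the operator $\pS(x)+is\colon W\cap\ell^\perp\to\ell^\perp$ is bijective, and the $\R$-component of $\Theta_s$ is $\nu\neq0$. Hence $\Theta_s$ is surjective, and its kernel projects isomorphically onto $\Ker\nu$. The kernels of a norm-continuous family of surjections form a vector bundle.
\end{proof}

The lemma gives a bundle monomorphism $TZ\simeq\Ker\nu\subset f^*TM$, canonical up to homotopy and co-oriented by $\nu$. Hirsch's theorem \cite{Hir59} states that, in positive codimension, every monomorphism of tangent bundles is homotopic through monomorphisms to the differential of an immersion. We apply it within a relatively compact open neighbourhood $U$ of $M_0$ on which $\pS$ is smooth. This gives a hypersurface $j\colon Z\to U\subset M$. By homotopy invariance, $j_!$ and $[\D_Z]$ depend only on the co-oriented monomorphism, so one need not know $j$ in order to compute them.

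\begin{thm}[Callias Theorem on the Fermi surface]\label{thm:Fermi}
If $\pS$ is transversal, then
\[
[\pS]=j_![L]\in\K^1_c(M).
\]
Consequently, let $\pS$ be any ungraded potential on a Hilbert space, and let $(Z,L)$ belong to a perturbation as in Lemma \ref{lem:generic}. Then for every admissible ungraded $\D$,
\[
\Index(\D-i\lambda\pS)=[L]\otimes_{C(Z)}[\D_Z]=\Index\big((\D_Z)_+\otimes L\big).
\]
\end{thm}

\subsection{Proof of the theorem}

Only the first equality needs proof. We suspend $\pS$, compute the resulting index bundle by a Koszul complex, and then compare two orientations of $Z$.

\paragraph{Suspension.}
Let $Y=U\times\R$ and $T(x,t)=\pS(x)+it$. This is a family of Fredholm operators of index zero, invertible outside $M_0\times\{0\}$. The assignment
\[
\alpha\colon\K^1_c(U)\to\K^0_c(Y),\qquad [\pS|_U]\mapsto\ind(\pS+it),
\]
is the suspension isomorphism (cf.\ \cite{AS69}). Indeed, $\pS+it=i(t-i\pS)$, so $\alpha$ is the external product with the generator $[t]$ of $\K^1_c(\R)$. In particular $\alpha$ commutes with $\phi_!$.

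By \eqref{eq:V}, the spaces $\mV_y=T(y)^{-1}V$ form a smooth vector bundle over $Y$ of rank $k=\dim V$. Outside a compact set $T$ identifies $\mV$ with $V$, and we use this to extend $\mV$ over $Y^+$. Then
\[
\ind T=[\mV]-[V]\in\K^0_c(Y)\subset\K^0(Y^+).
\]

\paragraph{The Koszul complex.}
Let $\pi\colon\PP(\mV)\to Y$ be the projective bundle, with tautological bundle $L$. The section $T|_L$ of $\Hom(L,V)$ vanishes exactly on $Z$, placed at $t=0$. Let $\iota\colon Z\to\PP(\mV)$ be the inclusion, and put $g=\pi\circ\iota=(f,0)$. Over $Z$ consider
\[
\hat\Theta_s\colon g^*TY\oplus\Hom(L,W\cap L^\perp)\to\Hom(L,\mH),\qquad
\hat\Theta_s(v,\dot t,\eta)=\Theta_s(v,\eta)+i\dot t .
\]
These maps are surjective, with kernels $\Ker\Theta_s$. Since $\hat\Theta_0$ is the linearisation of $(y,\ell)\mapsto T(y)|_\ell$, the tangent bundle of $\PP(\mV)$ along $Z$ is $\hat\Theta_0^{-1}\Hom(L,V)$, and our section vanishes transversally.

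Thus $\iota$ has the complex normal bundle $\Hom(L,V)$, and $\pi$ has complex fibres. This makes $g$ complex oriented, with Gysin map $g_!=\pi_!\iota_!$. Here $\pi_!$ is the fibrewise Dolbeault index, and $\iota_!$ is given by the Koszul complex of the section. We may compute over $Y^+$, where the class of this complex gives
\[
\iota_!(L^{-1})=\sum_{m=0}^k(-1)^m\,\Lambda^mV^*\otimes L^{m-1}.
\]
The cohomology of line bundles on $\CP^{k-1}$ yields $\pi_!(L^{-1})=\mV^*$, $\pi_!(1)=1$, and $\pi_!(L^m)=0$ for $0<m<k$. With a bar denoting complex conjugation in $\K$-theory, we find
\begin{equation}\label{eq:Koszul}
g_!(L^{-1})=[\mV^*]-[V^*]=\overline{\ind T}.
\end{equation}

\paragraph{Comparison of orientations.}
This step depends on the self-adjointness of $\pS$. Put
\[
\mG_s=\hat\Theta_s^{-1}\Hom(L,V),\qquad
\mC_s=\{\eta\in\Hom(L,W\cap L^\perp):(\pS+is)\eta\in\Hom(L,V)\}.
\]
At each point of $Z$ we have $V+(\pS+is)(W\cap\ell^\perp)=\mH$. For $s=0$ this is \eqref{eq:V}. For $s>0$ the second summand is $\ell^\perp$, which does not contain $V$. Hence $\mC_s$ is a complex vector bundle over $Z\times[0,1]$, and we have exact sequences
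\begin{gather*}
0\to\mC_s\to\mG_s\to g^*TY\to0,\\
0\to\Ker\Theta_s\to\mG_s\xrightarrow{\hat\Theta_s}\Hom(L,V)\to0 .
\end{gather*}
They identify the virtual bundle $g^*TY-\Ker\Theta_s$ with the complex virtual bundle $\Hom(L,V)-\mC_s$, continuously in $s$.

For $s=0$, the bundle $\mG_0$ is the tangent bundle of $\PP(\mV)$ along $Z$, and $\mC_0$ is its vertical part. So we recover the complex orientation of $g$.

For $s=1$, the map $\hat\Theta_1$ takes $\mC_1$ complex-linearly and isomorphically onto $\Hom(L,V\cap L^\perp)$. The quotient of $\Hom(L,V)$ by this subbundle is $\Hom(L,L)=\C$. After cancelling $\mC_1$, the two sequences reduce to
\[
0\to\Ker\Theta_1\to g^*TY\xrightarrow{\ \nu+i\,dt\ }\C\to0 .
\]
By the construction of $j$, it follows that $g$ is homotopic, as a complex oriented map, to the immersion $(j,0)\colon Z\to Y$ with its normal bundle trivialised by the coordinate $z=r+it$.

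\paragraph{Conclusion.}
The Koszul complex of $z$ shows that the Thom class of this trivial normal bundle is $\overline{\ind z}$, where $\ind z\in\K^0_c(\C)$ is the index class of multiplication by $z$. So \eqref{eq:Koszul} becomes
\[
\overline{\ind T}=(\phi\times\mathrm{id})_!\big(L^{-1}\cdot\overline{\ind z}\big).
\]
The map $(\phi\times\mathrm{id})_!$ commutes with conjugation, since its bimodule is the complexification of a real one. Writing $r_L$ for multiplication by $r$ on $L\to\R\times Z$, we obtain
\[
\alpha[\pS|_U]=\ind T=(\phi\times\mathrm{id})_!(L\cdot\ind z)=\alpha\big(\phi_![r_L]\big).
\]
Now $\alpha$ is injective, and $\beta[r_L]=[L]$ by \eqref{eq:relind}. Hence $[\pS|_U]=j_![L]$, and we extend by zero to $M$. \qed

\subsection{Examples}

If $\D$ is the Dirac operator of an odd-dimensional spin manifold, then $\D_Z$ is the Dirac operator of $Z$. With the orientation of $Z$ determined by the grading, the Atiyah--Singer theorem gives
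\[
\Index(\D-i\lambda\pS)=\int_Z\hat A(Z)\,e^{c_1(L)} .
\]

\begin{example}
For $M=\R$ and $\D=-i\partial_x$, transversality means that eigenvalues cross zero one at a time and with nonzero speed $\nu$. Then $Z$ is the set of crossings, and the theorem reads $\Index(\partial_x+\lambda\pS)=\sum_{Z}\operatorname{sign}\nu$, as in \cite{RS95}.
\end{example}

\begin{example}
Let $M=\R^3$ and $\pS(x)=\sum x_i\sigma_i$, with the Pauli matrices $\sigma_i$. This potential is transversal, although $M_0$ is a single point. Its Fermi surface is $\CP^1$ with the tautological bundle, and we recover the index $\pm1$ of a monopole of charge one \cite{Cal78}. In particular, $f$ itself need not be an immersion.
\end{example}

\begin{remark}\label{rem:low}
In the proof of Lemma \ref{lem:generic}, the pairs $(x,h)$ with $\dim\Ker\pS_h(x)=m$ form a submanifold of codimension $m^2$. If $n\le3$, we can therefore arrange that all kernels have dimension at most one. Then $\Ker\Theta_s$ projects isomorphically onto $\Ker\nu$ also for $s=0$, so $f$ is an embedding and we may take $j=f$.
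\end{remark}

\section{Immersed hypersurfaces}
\label{sec:immersed}

We return to arbitrary $A$ and $p$. All potentials in this section are assumed to be invertible at some point, which is automatic if $M$ is noncompact.

\begin{thm}\label{thm:immersed}
For every potential $\pS$ there are an integer $m\geq1$, a hypersurface $j\colon Z\to M$, and a class $\xi\in\K_{p+1}(C(Z,A))$ with $m[\pS]=j_!(\xi)$. Hence
\[
m\,[(\lambda\pS)\times\D]=\xi\otimes_{C(Z)}[\D_Z]\qquad\text{for every admissible }\D .
\]
For fixed $A$ and $p$, the following are equivalent:
\begin{enumerate}
\item $\K_p(A)$ is divisible and $\K_{p+1}(A)$ is torsion-free;
\item one can take $m=1$ for every $M$ and every potential of parity $p$ over $A$;
\item every such potential, on every $M$, is computed by some pair $(Z,\xi)$.
\end{enumerate}
\end{thm}

The implication (2)$\Rightarrow$(3) is clear. We prove the first statement and (1)$\Rightarrow$(2) in \S\ref{sec:exist}, and (3)$\Rightarrow$(1) in \S\ref{sec:obstr}.

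\subsection{Existence of hypersurfaces}
\label{sec:exist}

The class $[\pS]$ is the extension by zero of a class on the interior $U$ of a compact connected domain with nonempty boundary. A triangulation of this domain makes $X=U^+$ a finite connected complex, with skeleta $X^i$.

We use two standard results. First, stable maps between finite complexes are classified, after tensoring with $\Q$, by the maps they induce on rational cohomology (Serre). Second, if $Y$ is a finite complex, then every stable map $\theta\colon X\to\Sigma Y_+$ has the form $\Sigma\psi\circ\theta_j$ for a hypersurface $j\colon Z\to U$ and a map $\psi\colon Z\to Y$. This follows from transversality and Hirsch's theorem; see \cite{KS78}. In particular,
\begin{equation}\label{eq:KS}
\theta^*\Sigma\eta=j_!(\psi^*\eta)\qquad\text{for all }\eta\in\K^*(Y).
\end{equation}
Sums of Gysin images are Gysin images, since we may take disjoint unions of hypersurfaces.

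\begin{lem}\label{lem:three}
\begin{enumerate}
\item On any manifold $U$, every $y\in\K^1_c(U)$ is of the form $j_![L]$ for a line bundle $L$ on a hypersurface.
\item For $U$ as above, every $y\in\K^0_c(U)$ has a nonzero multiple of the form $j_!(\eta)$ with $\eta\in\K^1(Z)$.
\item For $U$ as above, every torsion class $y\in\K^1_c(U)$ is of the form $j_!(\eta)$ for a torsion class $\eta\in\K^0(Z)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The class is supported on finitely many components. On each of them, represent it by a potential (Proposition \ref{prop:real}), and apply Lemma \ref{lem:generic} and Theorem \ref{thm:Fermi}.

(2) As $X$ is connected, $\ch y$ lies in positive even degrees. So a nonzero multiple of $y$ is a sum of pull-backs of Bott classes along stable maps $X\to S^{2i}=\Sigma S^{2i-1}$ with $i\geq1$. This sphere is a stable summand of $\Sigma S^{2i-1}_+$, and \eqref{eq:KS} applies.

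(3) Let $\mathcal I\subset\K^1_c(U)$ be the subgroup of Gysin images of torsion classes. A class in $\K^1$ which vanishes on $X^{2k+1}$ also vanishes on $X^{2k+2}$. A torsion class vanishes on the graph $X^1$, and hence on $X^2$. By induction it therefore suffices to prove the following: if $y$ is torsion and vanishes on $X^{2k}$ with $k\geq1$, then $y$ is congruent modulo $\mathcal I$ to a class $y'$ which vanishes on $X^{2k+1}$. Such a $y'$ is again torsion.

Applying (1) to the manifold $X\setminus X^{2k}$, write $y=j_![L]$ with $j(Z)$ disjoint from $X^{2k}$. Put $y'=j_![1]$. This is the pull-back of the generator of $\K^1(S^1)$ along a stable map $X\to X/X^{2k}\to S^1$. The restriction of the second map to the wedge of spheres $X^{2k+1}/X^{2k}$ has finite order, because $2k+1>1$. The $\K$-theory of this wedge is torsion-free, so $y'$ vanishes on $X^{2k+1}$.

It remains to show that $y-y'\in\mathcal I$. Composing $\theta_j$ with a classifying map of $L$ gives a stable map $\theta\colon X\to\Sigma\CP^\infty_+$. We have
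\[
0=\ch y=\sum_{i\geq0}\frac{1}{i!}\,\theta^*\Sigma(c_1^i),
\]
and the terms have different degrees. So $\theta$ vanishes on rational cohomology and has finite order. The map $B(\Q/\Z)\to BU(1)=\CP^\infty$ is an isomorphism on homology modulo every prime. Therefore the stable maps from $X$ into the suspension of its cofibre form a rational vector space, in which the image of $\theta$ must vanish. Thus $\theta$ lifts to $\Sigma B(\Q/\Z)_+$, and hence to $\Sigma Y_+$ for a finite subcomplex $Y\subset B(\Q/\Z)$. Let $L_Y$ be the pull-back of the universal line bundle to $Y$. Since $B(\Q/\Z)$ is rationally acyclic, $[L_Y]-1$ is torsion. By \eqref{eq:KS}, the class $y-y'$ is the Gysin image of a pull-back of $[L_Y]-1$.
\end{proof}

\begin{proof}[Proof of the first statement and of (1)$\Rightarrow$(2)]
The K\"unneth theorem \cite{Sch82} gives an exact sequence $0\to G'\to\K_p(C_0(U,A))\to G''\to0$, natural for stable maps, with
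\begin{align*}
G'&=\big(\K^1_c(U)\otimes\K_{p+1}(A)\big)\oplus\big(\K^0_c(U)\otimes\K_p(A)\big),\\
G''&=\Tor\big(\K^1_c(U),\K_p(A)\big)\oplus\Tor\big(\K^0_c(U),\K_{p+1}(A)\big).
\end{align*}
By Lemma \ref{lem:three}(1), the first summand of $G'$ consists of Gysin images. By part (2), every element of the second summand has a nonzero multiple which is a Gysin image. Since $G''$ is a torsion group, the first statement of the theorem follows.

Now assume condition (1) of the theorem. Any $y\otimes a$ in the second summand of $G'$ can be written as $my\otimes a'$ with $ma'=a$, for any $m\geq1$. So all of $G'$ consists of Gysin images. The second summand of $G''$ is zero. By Lemma \ref{lem:three}(3), there is a single hypersurface $Z$ such that $j_!$ maps the torsion subgroup of $\K^0(Z)$ onto the finite torsion subgroup of $\K^1_c(U)$. The kernel is finite, so its tensor product with the divisible group $\K_p(A)$ vanishes. Hence
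\[
\Tor\big(\K^0(Z),\K_p(A)\big)\to\Tor\big(\K^1_c(U),\K_p(A)\big)=G''
\]
is surjective. By the K\"unneth sequence for $Z$ and naturality, the range of $j_!$ on $\K_{p+1}(C(Z,A))$ maps onto $G''$. So every element of $\K_p(C_0(U,A))$ is a Gysin image.
\end{proof}

\subsection{Obstructions}
\label{sec:obstr}

Let $M$ be a closed spin$^c$ manifold, and let $x\in\K_p(C(M,A))$ vanish at a point. By Proposition \ref{prop:real}, $x=[\pS]$ for a smooth potential which is invertible at that point. All twisted Dirac operators are admissible for $\pS$, and by Poincar\'e duality they generate $\KK^n(C(M),\C)$. So if $(Z,\xi)$ computes $\pS$, then Proposition \ref{prop:adjoint} gives
\begin{equation}\label{eq:test}
\big(x-j_!(\xi)\big)\otimes_{C(M)}u=0\qquad\text{for all }u\in\KK^n(C(M),\C).
\end{equation}
We write $h^i(Y)=\K_{p+1-i}(C(Y,A))$. This is a cohomology theory on finite complexes, with $x\in h^1(M)$ and $\xi\in h^0(Z)$.

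\begin{proof}[Proof of (3)$\Rightarrow$(1)]
Suppose first that $\K_{p+1}(A)$ contains an element $b$ of prime order $l$. Let $M=S^3/\Z_l$ be a lens space with its standard cell structure, and let $\gamma\colon S^1\to M$ be the $1$-skeleton. View $b$ as a class in $\tilde h^1(S^1)$. It extends over the $2$-cell because $lb=0$. It extends over the $3$-cell because $M$ is parallelisable, so that the attaching map is stably trivial. Let $x\in\tilde h^1(M)$ be an extension, and take $u=\gamma_*[S^1]$. Then $x\otimes u=\pm b\neq0$.

For any $(Z,\xi)$, choose a point $z_i$ in each component $Z_i$ of $Z$. Making $\gamma$ transverse to $j$, we find
\[
j_!(\xi)\otimes u=\pm\sum_i(\gamma\cdot Z_i)\,\xi|_{z_i}.
\]
The intersection numbers $\gamma\cdot Z_i\in\Z$ vanish, since $\gamma$ is torsion in homology. So \eqref{eq:test} fails.

Suppose next that $\K_p(A)$ is not divisible. Then there are a prime $l$, a homomorphism $\rho\colon\K_p(A)\to\Z_l$, and an element $a$ with $\rho(a)=1$. Let $M=\CP^l$, let $H$ be the hyperplane bundle with $c=c_1(H)$, and put $x=([H]-1)\otimes a$. We have $h^1(M)=\K^0(M)\otimes\K_p(A)$, and $\KK^0(C(M),\C)$ is the dual of the free abelian group $\K^0(M)$. So \eqref{eq:test} would force $x=j_!(\xi)$.

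Subtracting the locally constant class $\sum_i1_{Z_i}\otimes\xi|_{z_i}$ from $\xi$ does not change $j_!(\xi)$, because $\K^1(M)=0$. We may thus assume that $\xi$ vanishes at points. In the Atiyah--Hirzebruch spectral sequence it then has a leading term $\xi_1\in H^1(Z;\K_p(A))$. The spectral sequence of $M$ degenerates, and the leading term of $x$ is $\pm c\otimes a$. By naturality, $\theta_j^*\Sigma\xi_1=\pm c\otimes a$, and hence
\[
\theta_j^*\Sigma(\rho_*\xi_1)=\pm c\in H^2(M;\Z_l).
\]
The Steenrod operation $\mathcal P^1$ (read $Sq^2$ if $l=2$) is stable, and it vanishes on classes of degree one. It follows that $\mathcal P^1c=0$. But $\mathcal P^1c=c^l\neq0$.
\end{proof}

Finally, immersions cannot be replaced by embeddings in Theorem \ref{thm:Fermi}, even if $L$ is replaced by an arbitrary $\K$-theory class.

\begin{prop}
On $M=S^1\times S^3\times S^1$ there is a smooth ungraded potential over $\C$ which is not computed on any embedded hypersurface.
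\end{prop}
\begin{proof}
Let $x\in\K^1(M)$ be the sum of the generators of $\K^1$ of the first two factors. Since $\K^*(M)$ is torsion-free, \eqref{eq:test} would force $x=j_!(\xi)$. If $j$ is an embedding, then $Z$ has two disjoint parallel collars, and $x$ is an extension by zero from each of them. So the cup product of any two components of $\ch x$ vanishes. However, the product of the components of degrees $1$ and $3$ is nonzero.
\end{proof}

The potentials in these three examples can be taken constant and invertible near a point. Replacing a neighbourhood of that point by a cylindrical end gives noncompact examples.

\appendix

\section{Potentials with a prescribed class}
\label{sec:real}

The following variant of the Baaj--Julg construction \cite{BJ83} keeps the domain constant.

\begin{prop}\label{prop:real}
Let $x\in\K_p(C_0(M,A))$. If $M$ is noncompact, then $x=[\pS]$ for a smooth potential which is constant and invertible outside a compact set. If $M$ is closed and $x$ vanishes at a point, then $x=[\pS]$ for a smooth potential which is constant and invertible near that point.
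\end{prop}
\begin{proof}
The second statement follows from the first by deleting the point. Put $\mQ=\mL(\mH_A)/\mK(\mH_A)$. By the K\"unneth theorem, $C_0(M,\mL(\mH_A))$ has trivial $\K$-theory, so $x$ is the boundary of a class in $\K_{p+1}(C_0(M,\mQ))$. Lifting a representing projection or unitary, we write $x=[F]$. Here $F$ is a norm-continuous family of bounded self-adjoint operators on a standard module $E$, odd if $p=0$. The family $F^2-1$ is compact-valued, and $F$ is a constant symmetry outside a compact set. After a small perturbation, $F=\sum\rho_iF_i$ is a finite sum with smooth functions $\rho_i$, and $\|F^2-1\|\le\frac12$ modulo compacts.

Choose a quasi-central approximate unit $(u_k)$ of $\mK(E)$, consisting of functions of one even strictly positive element, with $\|[u_k,F_i]\|\le2^{-k}$. As in \cite{BJ83}, it can be chosen so that $\Lambda=1+\sum_k(1-u_k)$ is regular and self-adjoint with compact inverse. Each $F_i$ preserves $W=\Dom\Lambda$, and $[\Lambda,F_i]$ is bounded. On $W$ define the symmetric operators
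\[
\pS=\tfrac12(F\Lambda+\Lambda F)=F\Lambda+C,\qquad C=\tfrac12[\Lambda,F].
\]
As $\mu\to\infty$, at each point of $M$,
\[
(\pS\pm i\mu)(F\Lambda\mp i\mu)(\Lambda^2+\mu^2)^{-1}
=1+(F^2-1)\Lambda^2(\Lambda^2+\mu^2)^{-1}+O(\mu^{-1}).
\]
The product of a compact operator with $\Lambda^2(\Lambda^2+\mu^2)^{-1}$ tends to zero in norm, so the right-hand side is invertible for large $\mu$. Hence $\pS\pm i\mu\colon W\to E$ is surjective, and $\pS$ is regular and self-adjoint on $W$. Adding a large constant to $\Lambda$ does not change $C$, and makes $\pS=(F+C\Lambda^{-1})\Lambda$ invertible wherever $F$ is the constant symmetry. So $\pS$ is a smooth potential of the required kind.

To identify its class we work over $M^+$, using that $\K_p(C_0(M,A))\to\K_p(C(M^+,A))$ is injective, and we follow \cite{Kuc97}. The operator $\pS F+F\pS$ differs from $2F\Lambda F\geq0$ by a bounded operator, so it is at least $-c$ for some $c>0$. Put $F'=\pS(1+\pS^2)^{-1/2}$ and $R_\pm(\mu)=(\pS\pm i\sqrt{1+\mu^2})^{-1}$. As forms on $W$,
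\[
F'F+FF'=\frac1\pi\int_0^\infty\sum_\pm R_\pm(\mu)(\pS F+F\pS)R_\pm(\mu)^*\,d\mu\ \geq\ -c(1+\pS^2)^{-1/2}.
\]
The right-hand side is compact on $C(M^+,E)$. Therefore $(\cos t\,F+\sin t\,F')^2\geq\frac12$ modulo compacts for $t\in[0,\frac\pi2]$, and $[\pS]=[F']=[F]=x$.
\end{proof}

\end{document}
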